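\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\PL}{\overleftarrow{P}}
\newcommand{\PR}{\overrightarrow{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator*{\argmin}{argmin}

\title[Alternating Bregman projections without regularity]{Convergence of alternating Bregman projections without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
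We prove that alternating Bregman projections between two compact sets, definable in an arbitrary o-minimal structure, converge to a point of the intersection as soon as one step is short enough. Neither set has to be regular, and no three-point inequality is assumed. The speed is the one previously obtained under regularity, and it is optimal, although the sequence may have infinite length. The result is new even for euclidean projections between semi-algebraic sets. We also show that convergence without regularity fails when the gap is positive.

\vspace{.1cm}
\noindent{\bf Keywords.} Alternating projections $\cdot$ Bregman distance $\cdot$ o-minimal structures $\cdot$ Kurdyka-\L ojasiewicz inequality $\cdot$ three-point inequality $\cdot$ {\it em}-algorithm

\vspace{.1cm}
\noindent{\bf AMS Classification} 65K05 $\cdot$ 49J52 $\cdot$ 03C64 $\cdot$ 62B11
\end{abstract}

\maketitle

\section{Introduction}

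Let $f:\R^d\to\R\cup\{+\infty\}$ be a convex function of Legendre type, of class $C^2$ with positive definite Hessian on $G={\rm int}({\rm dom}f)$, and let
$$
D(x,y)=f(x)-f(y)-\langle\nabla f(y),x-y\rangle,\qquad y\in G,
$$
be its {\it Bregman distance} \cite{bregman}. Two compact sets $A,B\subset G$ give rise to the set-valued left and right projectors
$$
\PL_B(a)=\argmin_{b\in B}D(b,a),\qquad \PR_A(b)=\argmin_{a\in A}D(b,a).
$$
An {\it alternating sequence} is any sequence with $a_0\in A$ and
\begin{equation}\label{alt}
b_k\in\PL_B(a_k),\qquad a_{k+1}\in\PR_A(b_k),\qquad k\ge0.
\end{equation}
Its values decrease,
\begin{equation}\label{mono}
D(b_{k+1},a_{k+1})\le D(b_k,a_{k+1})\le D(b_k,a_k),
\end{equation}
to a limit $\frac12r^{*2}$, and $r^*\ge 0$ is called its {\it gap}. For $f=\frac12\|\cdot\|^2$ this is the method of alternating projections. For the Kullback-Leibler divergence it is the {\it em}-algorithm \cite{csiszar,amari}.

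Without convexity, a bounded alternating sequence can have a continuum of accumulation points, even when $r^*=0$ \cite{BN}. Convergence proofs therefore combine two hypotheses: one on the relative position of $A$ and $B$, and one on the regularity of one of them. Lewis, Luke and Malick \cite{LLM} use transversality and super-regularity. Noll and Rondepierre \cite{NR} treat tangential intersections of subanalytic sets under H\"older regularity, which yields the {\it three-point inequality}
\begin{equation}\label{three}
D(b_k,a_{k+1})\ge D(b_{k+1},a_{k+1})+\ell\,D(b_k,b_{k+1}),\qquad \ell>0.
\end{equation}
Positive gaps are covered in \cite{ZL,noll21}. The most general result in this line is due to Noll \cite[Thm.~7.1]{noll25}: the $b_k$ in (\ref{alt}) converge if an angle condition and (\ref{three}) hold near the gap. The angle condition is automatic when $A,B,f$ are definable in an o-minimal structure \cite[Prop.~5.3]{noll25}. Inequality (\ref{three}) is not.

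Drusvyatskiy, Ioffe and Lewis \cite{DIL} showed that regularity is superfluous for euclidean projections at a transversal intersection. For arbitrary semi-algebraic sets, one of them bounded, they proved that a sequence started close to both sets has all its accumulation points in $A\cap B$ \cite[Thm.~7.3]{DIL}. To our knowledge it has remained open whether such a sequence converges.

We prove that it does, in every o-minimal structure and for every definable $f$ as above. If $A,B,f$ are definable, there is $\eta>0$ such that each alternating sequence with $D(b_0,a_0)<\eta$ converges to a point $\bar x\in A\cap B$, and
\begin{equation}\label{estimate}
\|a_k-\bar x\|+\|b_k-\bar x\|\le C\,\phi\big(D(b_k,a_k)\big),
\end{equation}
where $\phi$ is the de-singularizing function of the Kurdyka-\L ojasiewicz inequality (Theorem \ref{main}). For definable data, the three-point inequality can thus be deleted from \cite[Thms.~7.1 and 8.1]{noll25} when $r^*=0$, and from the attraction theorem \cite[Thm.~7.3]{noll25}, with no loss of speed. This is as far as one can go. For $r^*>0$ we construct semi-algebraic sets for which all projections along a sequence are unique and $\|a_{k+1}-a_k\|+\|b_{k+1}-b_k\|=O(1/k)$, but neither $a_k$ nor $b_k$ converges. As in \cite{noll25}, we do not consider limits on the boundary of $G$.

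Proofs based on (\ref{three}) show that $\sum\|b_{k+1}-b_k\|<\infty$. In our setting this series may diverge, because the iterates can circle among nearby branches of $A$ and $B$. We therefore bound the diameter of the sequence instead of its length, by an inequality valid for arbitrary finite chains of points (Theorem \ref{chain}). Diameter estimates of a related kind are due to Kirchheim, Kopeck\'a and M\"uller \cite{KKM} for projections on lines, and to Lai and Song \cite{LS} for subgradient sequences. The latter work, like \cite{CS}, relies on Lipschitz stratifications \cite{mostowski,NV}, whose existence requires a polynomially bounded structure. We keep from that theory the idea of testing steps against vectors tangent to strata, but attach these vectors to finite configurations of points. This can be done in any o-minimal structure.

Section \ref{s_prep} fixes hypotheses and collects facts on definable sets. Section \ref{s_frames} introduces frames, which Section \ref{s_chain} uses to prove the chain inequality. Convergence follows in Section \ref{s_conv}, and its speed in Section \ref{s_speed}. Section \ref{s_em} applies the results to the {\it em}-algorithm, and Section \ref{s_ex} shows that they are sharp. Notions from variational analysis are those of \cite{RW}.

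\section{Preparation}\label{s_prep}

This section sets up notation and provides three elementary lemmas on definable sets.

\subsection{Standing hypotheses and norm bounds}
We fix an o-minimal structure over the real field \cite{vdD,vdDM}. Adjoining the exponential function preserves o-minimality \cite{speissegger}, so we may take all real powers to be definable. Unless otherwise stated, $A,B$ are non-empty, compact and definable, $X$ is a compact convex definable set with $A\cup B\subset X\subset G$, such as the convex hull of $A\cup B$, and $f$ is definable on a neighborhood of $X$.

We write $x^*=\nabla f(x)$ and choose $0<\mu\le L$ with $\mu I\preceq\nabla^2f\preceq LI$ on $X$. For $x,y\in X$ we then have $y^*-x^*=H(y-x)$ for some symmetric $H$ with $\mu I\preceq H\preceq LI$, and
\begin{equation}\label{bounds}
\tfrac\mu2\|x-y\|^2\le D(x,y)\le\tfrac L2\|x-y\|^2.
\end{equation}
Put $\varepsilon=\mu/(18L)$. For every symmetric $H$ with $\mu I\preceq H\preceq LI$,
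\begin{equation}\label{pos}
\|u-w\|\le3\varepsilon\|w\|\ \text{ and }\ \|v-w\|\le3\varepsilon\|w\|\quad\Longrightarrow\quad\langle u,Hv\rangle\ge\tfrac\mu2\|w\|^2,
\end{equation}
because $L(6\varepsilon+9\varepsilon^2)\le\mu/2$. The letters $c,C$ denote positive constants, which may change from line to line and never depend on the points or sequences considered. We put $\dist(x,\emptyset)=\infty$.

\subsection{Kurdyka-\L ojasiewicz inequality}
Let $F(x,y)=i_B(x)+D(x,y)+i_A(y)$, where $i_A,i_B$ are indicator functions. This is a lower semi-continuous definable function with compact domain. By \cite{kurdyka} and \cite[Thm.~14]{BDLS} there are $\eta>0$ and a continuous definable function $\phi:[0,\eta)\to\R_+$ with $\phi(0)=0$, of class $C^1$ on $(0,\eta)$, such that
\begin{equation}\label{KL}
\phi'(F(x,y))\,\dist(0,\partial F(x,y))\ge1\qquad\text{whenever }0<F(x,y)<\eta.
\end{equation}
Near $0$ the derivative $\phi'$ is monotone, and if it increases, a linear function will do instead of $\phi$. So we may take $\phi$ concave. Adding $\sqrt s$ to $\phi$ if necessary, we also assume
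\begin{equation}\label{normal}
\phi'(s)\ge\frac1{2\sqrt s},\qquad\text{hence}\qquad\phi(s)\ge\sqrt s.
\end{equation}
From now on $(\eta,\phi)$ is any pair with these properties. For globally subanalytic data one can take $\phi(s)=Cs^{1-\theta}$ with $\theta\in[\frac12,1)$.

\subsection{Definable sets}\label{s_def}
We use $C^p$ cell decomposition, definable choice, and the fact that the frontier $\fr S=\overline S\setminus S$ of a non-empty definable set has smaller dimension than $S$; see \cite{vdD,vdDM}.

{\it Parameters.} In this subsection and in Sections \ref{s_frames} and \ref{s_chain}, all definable data other than $X$ and $f$ may depend definably on a parameter. Boundedness is then understood uniformly in the parameter, whereas dimensions, closures and derivatives are taken with the parameter fixed. The objects we construct depend definably on the parameter, and the constants do not depend on it. The proofs are the same with or without a parameter, since cell decomposition and definable choice hold in families.

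The first lemma is a well-known estimate; cf.\ \cite{KP}.

\begin{lemma}\label{grad}
Let $U\subset\R^j$, $j\ge1$, be open, bounded and definable, and let $\Psi:U\to\R^m$ be definable with $\|\Psi\|\le K$. There is a closed definable set $Z\supset\partial U$ with $\dim Z<j$ such that $\Psi$ is $C^1$ on $U\setminus Z$ and $\|d\Psi(t)\|\le2K\sqrt{jm}/\dist(t,Z)$ there.
\end{lemma}

\begin{proof}
Decompose $U$ into cells such that on each open cell $\Psi$ is $C^2$ and every $\partial_i^2\Psi_l$ has constant sign. Let $Z$ be the complement in $\overline U$ of the open cells. The open ball of radius $\delta=\dist(t,Z)$ about $t\in U\setminus Z$ lies in one cell, and $\partial_i\Psi_l$ is monotone on its $i$th axis. In one of the two directions along this axis, $\partial_i\Psi_l$ keeps its sign and does not decrease in modulus. Hence $\delta|\partial_i\Psi_l(t)|\le2K$.
\end{proof}

\begin{lemma}\label{limit}
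Let $Z_\nu\subset\R^j$, $\nu>0$, be a definable family of sets of dimension $<j$. There is a closed definable set $Z_0$ with $\dim Z_0<j$ and $\dist(t,Z_0)\le\liminf_{\nu\to0}\dist(t,Z_\nu)$ for all $t$.
\end{lemma}

\begin{proof}
The set $\mathcal Z=\{(t,\nu):\nu>0,\ t\in Z_\nu\}$ has dimension at most $j$. Take $Z_0=\{t:(t,0)\in\fr\mathcal Z\}$.
\end{proof}

\begin{definition}{\bf (Sheet)}.
A {\it $j$-sheet} is a set $S=\gamma(U)\subset X$, where $U\subset\R^j$ is open and definable and $\gamma(t)=J_0t+\zeta(t)$. Here $J_0:\R^j\to\R^d$ is a linear isometry, and $\zeta$ is a definable $C^1$ map into the orthogonal complement of the range of $J_0$, with $\|d\zeta\|\le\varepsilon$. A $0$-sheet is a point.
\end{definition}

We always have $\|t-t'\|\le\|\gamma(t)-\gamma(t')\|$, and
\begin{equation}\label{flat}
\|\gamma(t)-\gamma(t')-J_0(t-t')\|\le\varepsilon\|t-t'\|\qquad\text{if }[t,t']\subset U.
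\end{equation}
In particular, $\gamma$ is $2$-Lipschitz on segments in $U$. Following a segment from $t$ to the nearest point of $\partial U$ gives
\begin{equation}\label{frontier}
\dist(\gamma(t),\fr S)\le2\dist(t,\partial U).
\end{equation}
The next decomposition is also standard; cf.\ \cite{kurdyka92}.

\begin{lemma}\label{sheets}
A definable set $Y\subset X$ with $\dim Y\le j$ is the union of finitely many $j$-sheets and a definable set of dimension $<j$.
\end{lemma}

\begin{proof}
Cover the Grassmannian by finitely many small balls. Up to a set of dimension $<j$, this splits $Y$ into definable $j$-dimensional $C^1$ manifolds, on each of which the tangent spaces are graphs, over one fixed $j$-plane, of linear maps of norm at most $\varepsilon$. Decompose such a manifold into $C^1$ cells, using orthonormal coordinates whose first $j$ axes span that plane. A $j$-dimensional cell projects immersively on the first $j$ coordinates. It is therefore a graph over an open cell, hence a $j$-sheet.
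\end{proof}

\section{Frames}\label{s_frames}

A frame specifies the velocities with which a configuration of points may move, if it is to remain in certain sets and if certain bounded quantities are to vary slowly.

\begin{definition}{\bf (Frame)}.
A {\it frame} $\fg$ on a definable set $E\subset\R^n$ consists of a finite partition of $E$ into definable $C^1$ submanifolds, called pieces, and a bounded definable map $\Phi:E\to\R^m$ which is $C^1$ on each piece. If $z$ lies in the piece $P$, the set of {\it admissible velocities} at $z$ is
$$
\fg(z)=\{\dot z\in T_zP:\|d\Phi(z)\dot z\|\le1\}.
$$
We say that $\fg'$ {\it refines} $\fg$ if $\fg'(z)\subset\fg(z)$ for all $z$.
\end{definition}

A dot over a function of $z$ denotes its derivative along $\dot z$. Suppose we are given finitely many definable maps $F_i:E\to E_i$ and frames $\fg_i$ on $E_i$, with maps $\Phi_i$. Decompose $E$ into cells which each $F_i$ maps in a $C^1$ way into a piece of $\fg_i$, and put $\Phi=(\Phi_i\circ F_i)_i$. This gives a frame on $E$ for which $\dot F_i\in\fg_i(F_i(z))$ for all admissible $\dot z$. We use this construction freely. It provides common refinements and restrictions of frames. It also allows us to make the pieces compatible with given definable sets, and to arrange $\|\dot F\|\le1$ for any given {\it bounded} definable map $F$.

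Frames can also be transferred in the opposite direction. The proof adapts the method of \cite{kurdyka}, which is to differentiate a definable selection of the worst point in each fibre.

\begin{lemma}\label{lift}{\bf (Lifting)}.
Let $\pi:\R^{n+k}\to\R^n$ be the projection, and let $E,E'$ be definable with $\pi(E)\subset E'$. For every frame $\fg$ on $E$ there is a frame $\fh$ on $E'$ such that
$$
\fh(\pi z)\subset\pi\big(\fg(z)\big)\qquad\text{for all }z\in E.
$$
\end{lemma}

\begin{proof}
1) We use induction on $j=\dim\pi(E)$, the case $j=0$ being trivial. After refining $\fg$, its pieces are $C^1$ cells. It suffices to treat one cell $P$, since the resulting frames on $E'$ have a common refinement. The map $\pi:P\to\pi(P)$ is a submersion onto a cell, which we may suppose to have dimension $j$ and identify with an open set $U\subset\R^j$ by a definable diffeomorphism. Let $P_t$ be the fibre over $t\in U$.

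For $z\in P_t$ and $v\in\R^j$, choose $w\in T_zP$ with $\pi w=v$. Let $M_zv$ be the component of $d\Phi(z)w$ orthogonal to $d\Phi(z)(T_zP\cap\ker\pi)$. This defines a matrix $M_z$, depending definably on $z$, with
$$
\|M_zv\|=\min\{\|d\Phi(z)w\|:w\in T_zP,\ \pi w=v\}.
$$
Thus $v\in\pi(\fg(z))$ if and only if $\|M_zv\|\le1$. If a section $\sigma$ of $\pi:P\to U$ is $C^1$ near $t$, then
\begin{equation}\label{section}
\|M_{\sigma(t)}v\|\le\|d(\Phi\circ\sigma)(t)v\|.
\end{equation}

2) The set of $t$ for which $\mathcal M_t=\{M_z:z\in P_t\}$ is unbounded has dimension $<j$. Otherwise it contains an open ball $U_0$. Choose a definable family of sections $\sigma_\nu$ over $U_0$ with $\|M_{\sigma_\nu(t)}\|\ge1/\nu$. Apply Lemma \ref{grad} to $\Phi\circ\sigma_\nu$, and enlarge the resulting sets $Z_\nu$ so that $\sigma_\nu$ is $C^1$ off $Z_\nu$. By (\ref{section}), $\dist(t,Z_\nu)\le C\nu$ on $U_0$. Lemma \ref{limit} then places $U_0$ in a set of dimension $<j$, which is absurd.

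3) Suppose $\mathcal M_t$ is bounded. Choose a basis of its linear span, made of elements of $\mathcal M_t$, whose volume is at least half the supremum over all such bases. By Cramer's rule, every element of $\mathcal M_t$ has coordinates of modulus at most $2$ in this basis. Definable choice therefore gives sections $\sigma_1,\dots,\sigma_q$, where $q$ is the number of entries of $M_z$, such that
$$
\|M_zv\|\le2\sum_{i=1}^q\|M_{\sigma_i(t)}v\|\qquad\text{for all }z\in P_t,\ v\in\R^j.
$$
Let $Z\subset U$ be a relatively closed definable set of dimension $<j$ outside which $\mathcal M_t$ is bounded and the $\sigma_i$ are $C^1$. By (\ref{section}), the frame on $U\setminus Z$ given by the bounded map $2\sqrt q\,(\Phi\circ\sigma_i)_i$ has the required property. Over $Z$ apply the induction hypothesis to $P\cap\pi^{-1}(Z)$, with a restriction of $\fg$. On the rest of $E'$ take any frame.
\end{proof}

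\section{Chain inequality}\label{s_chain}

In this section we associate a cost with each pair of points of $X$, and show that a chain of small total cost cannot travel far. The sets $A,B$ play no role here.

\subsection{Cost of a step}
For $x,y\in X$ with velocities $\dot x,\dot y$, so that $\dot x^*=\nabla^2f(x)\dot x$ and $\dot y^*=\nabla^2f(y)\dot y$, put
$$
T(x,y)=\tfrac12\langle\dot x+\dot y,\,y^*-x^*\rangle+\tfrac12\langle\dot x^*+\dot y^*,\,y-x\rangle .
$$
In the euclidean case this is $\langle\dot x+\dot y,y-x\rangle$.

\begin{definition}{\bf (Cost)}.
The {\it cost} of a pair $(x,y)$ with respect to a frame $\fg$ on $X^2$ is
$$
e_\fg(x,y)=\|x-y\|^2+\sup\{|T(x,y)|:(\dot x,\dot y)\in\fg(x,y)\}.
$$
\end{definition}

Refining a frame lowers the cost, and $e_\fg(x,x)=0$. Every frame on $X^2$ has a refinement whose velocities have norm at most $1$ and which is invariant under $(x,y)\mapsto(y,x)$. Indeed, on the set where $x$ precedes $y$ lexicographically, take a common refinement of the frame and its flip, and transport it to the opposite set. We always pass to such a refinement, so that $e_\fg$ is finite, symmetric and definable.

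\begin{theorem}\label{chain}{\bf (Chain inequality)}.
For every frame $\fg$ on $X^2$ there is a constant $C$ such that, for all $N$ and all $x_0,\dots,x_N\in X$,
$$
\|x_N-x_0\|^2\le C\sum_{k=0}^{N-1}e_\fg(x_k,x_{k+1}).
$$
\end{theorem}

The proof takes up the rest of this section.

\subsection{Concatenation}
Let points $p,u\in X$ and a number $s>0$ be given together with velocities. We call $u$ {\it tied to} $(p,s)$ if the velocities of $(u-p)/s$ and $(u^*-p^*)/s$ have norm at most $1$. With $\lambda=\dot s/s$, this means
\begin{equation}\label{tied}
\|\dot u-\dot p-\lambda(u-p)\|\le s,\qquad\|\dot u^*-\dot p^*-\lambda(u^*-p^*)\|\le s.
\end{equation}
So tied points move by a homothety, up to an error $s$. We have no bound on $\lambda$, but none is needed, because a homothety makes $T$ the increment of the potential
\begin{equation}\label{Q}
Q(u)=\langle\dot p,u^*-p^*\rangle+\langle\dot p^*,u-p\rangle+\lambda\langle u-p,u^*-p^*\rangle .
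\end{equation}

\begin{lemma}\label{pot}
If $u$ and $v$ are tied to $(p,s)$, then $|T(u,v)-Q(v)+Q(u)|\le(1+L)s\|u-v\|$.
\end{lemma}

\begin{proof}
In $T(u,v)$ replace $\dot u$ by $\dot p+\lambda(u-p)$ and $\dot u^*$ by $\dot p^*+\lambda(u^*-p^*)$, and likewise for $v$. By (\ref{tied}) this changes $T(u,v)$ by at most $s\|u^*-v^*\|+s\|u-v\|$. The mixed terms cancel, and what remains is $Q(v)-Q(u)$.
\end{proof}

\begin{lemma}\label{concat}
For every frame $\fg$ on $X^2$ there are a frame $\fh$ on $X^2$ and a constant $C$ such that every chain $y_0,\dots,y_N$ in $X$, of diameter $\Delta$, satisfies
\begin{equation}\label{long}
e_\fh(y_0,y_N)\le C\sum_{i=0}^{N-1}\Big(e_\fg(y_i,y_{i+1})+\Delta\|y_{i+1}-y_i\|\Big).
\end{equation}
In particular,
\begin{equation}\label{tri}
e_\fh(y_0,y_N)\le C\sum_{i=0}^{N-1}e_\fg(y_i,y_{i+1})\qquad\text{if }N\le5.
\end{equation}
\end{lemma}

\begin{proof}
Consider the definable sets
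\begin{align*}
E_1&=\{(x,y,s)\in X^2\times(0,\infty):\|y-x\|\le s\},\\
E_2&=\{(x,y,s,u,v)\in E_1\times X^2:\|u-x\|\le s,\ \|v-x\|\le s\}.
\end{align*}
Choose a frame on $E_2$ for which $(\dot u,\dot v)\in\fg(u,v)$ and $y,u,v$ are tied to $(x,s)$. This is possible because the quotients involved are bounded on $E_2$. Two applications of Lemma \ref{lift} give a frame on $E_1$ and then a frame $\fh$ on $X^2$.

We may assume $\Delta>0$. Let $(x,y,s)=(y_0,y_N,\Delta)$ and $(\dot x,\dot y)\in\fh(x,y)$. Lift this velocity once to an admissible $(\dot x,\dot y,\dot s)$. This fixes the function $Q$ in (\ref{Q}), with $p=x$. For each $i$, lift further to an admissible velocity at $(x,y,s,y_i,y_{i+1})$. Different lifts may assign different velocities to the same point $y_i$, but $Q$ is the same for all of them. By Lemma \ref{pot},
$$
|Q(y_{i+1})-Q(y_i)|\le e_\fg(y_i,y_{i+1})+(1+L)\Delta\|y_{i+1}-y_i\|.
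$$
The same lemma gives $|T(x,y)|\le|Q(y)-Q(x)|+(1+L)\Delta\|x-y\|$. Since $\|x-y\|\le\Delta\le\sum\|y_{i+1}-y_i\|$, summation yields (\ref{long}). For $N\le5$ we have $\Delta\sum\|y_{i+1}-y_i\|\le5\sum\|y_{i+1}-y_i\|^2$, which gives (\ref{tri}).
\end{proof}

\subsection{Moving along a sheet}
Away from a set of smaller dimension, the cost of a step within one sheet is at least linear in its length.

\begin{lemma}\label{along}
Let $S$ be a $j$-sheet and $\fg$ a frame on $X^2$. There are $c>0$ and a definable set $Z$ with $\fr S\subset Z\subset X$ and $\dim Z<j$ such that
$$
e_\fg(p,q)\ge c\,\dist(p,Z)\,\|p-q\|\qquad\text{for all distinct }p,q\in S.
$$
\end{lemma}

\begin{proof}
1) For $j=0$ take $Z=\emptyset$. Let $j\ge1$ and $S=\gamma(U)$, and put
$$
r(t)=\inf\{e_\fg(\gamma(t),q)/\|\gamma(t)-q\|:q\in S,\ q\ne\gamma(t)\}.
$$
For $\nu>0$ choose $h=h_\nu(t)\ne0$, definably in $(t,\nu)$, such that $t+h\in U$ and the points $p=\gamma(t)$, $q=\gamma(t+h)$ satisfy $e_\fg(p,q)\le(r(t)+\nu)\|p-q\|$. Let $\Phi$ be the map of the frame $\fg$. By cell decomposition and Lemma \ref{grad} there is a definable family of closed sets $Z_\nu\supset\partial U$, of dimension $<j$, such that on each component of $U\setminus Z_\nu$:
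\begin{itemize}
\item[(a)] $h$ is $C^1$, and all the functions $h_l$ and $|\partial_ih_l|-\varepsilon/j$ have constant sign;
\item[(b)] $(p,q)$ stays in one piece of $\fg$, and $\Psi(t)=\Phi(p,q)$ satisfies $\|d\Psi(t)\|\le C_1/\dist(t,Z_\nu)$.
\end{itemize}

2) We claim that $r(t)+\nu\ge c\delta$ for $t\in U$, where $\delta=\dist(t,Z_\nu)$ and $c$ is independent of $\nu$. If $\|h\|\ge\varepsilon\delta/j$, this follows from $e_\fg(p,q)/\|p-q\|\ge\|p-q\|\ge\|h\|$.

Suppose $\|h\|<\varepsilon\delta/j$. Then $|\partial_ih_l(t)|\le\varepsilon/j$ for all $i,l$. For otherwise, by (a), we could move a distance arbitrarily close to $\delta$ along the $i$th axis while $|h_l|$ decreases at a rate above $\varepsilon/j$, and this would force $|h_l(t)|\ge\varepsilon\delta/j$. Hence $\|dh(t)\|\le\varepsilon$. Moreover $[t,t+h]\subset U$.

Give $t$ the velocity $\dot t=\beta h$, where $\beta=\delta/(C_1\|h\|)$. By (b), the resulting $(\dot p,\dot q)$ belongs to $\fg(p,q)$. Each of the vectors
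$$
q-p,\qquad\dot p/\beta=d\gamma(t)h,\qquad\dot q/\beta=d\gamma(t+h)(I+dh(t))h
$$
differs from $J_0h$ by at most $3\varepsilon\|h\|$. Now $2T(p,q)$ is a sum of four terms of the form $\langle\dot p,H(q-p)\rangle$ or $\langle\dot q,H(q-p)\rangle$, with $\mu I\preceq H\preceq LI$. So (\ref{pos}) gives
$$
e_\fg(p,q)\ge T(p,q)\ge\mu\beta\|h\|^2\ge\frac{\mu\delta}{2C_1}\|p-q\|.
$$
This proves the claim.

3) Letting $\nu\to0$, Lemma \ref{limit} gives a closed definable set $Z_0\supset\partial U$ of dimension $<j$ with $r(t)\ge c\dist(t,Z_0)$. Put $Z=\gamma(Z_0\cap U)\cup\fr S$. As in (\ref{frontier}), we have $\dist(\gamma(t),Z)\le2\dist(t,Z_0)$.
\end{proof}

\subsection{Reaching a sheet}
The next lemma says that a point near a sheet can be joined to the sheet for about the cost of leaving a neighborhood of the point. Joining it to its nearest point on the sheet could be too expensive. The landing point is found instead by extrapolating the step which leaves the neighborhood.

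\begin{lemma}\label{reach}
There is $K\ge2$, depending only on $L/\mu$, with the following property. For every sheet $S$ and every frame $\fg$ on $X^2$ there are a frame $\fh$ and a constant $C$ such that each $y\in X$ with
$$
\dist(y,\fr S)>K\rho,\qquad\text{where }\rho=\dist(y,S),
$$
lies in a set $W(y)\subset X$ for which:
\begin{itemize}
\item[\rm(i)] every $u\in W(y)$ satisfies $\|u-y\|\le K\rho$ and $\dist(u,S)\ge\rho/K$;
\item[\rm(ii)] for every $y'\in X\setminus W(y)$ there is $z\in S$ with $\|z-y\|\le K\rho$ and $e_\fh(y,z)\le Ce_\fg(y,y')$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\rho=0$, then $y\in S$, and we take $W(y)=\{y\}$ and $z=y$. Let $\rho>0$, and put
$$
\Lambda=L/\mu,\qquad K_1=5\Lambda^{3/2},\qquad\kappa=\frac1{20\Lambda^{3/2}},\qquad K=20\Lambda^{3/2}.
$$

1) Let $p$ minimize $\langle y-p,y^*-p^*\rangle$ over $\overline S$. The minimum lies between $\mu\rho^2$ and $L\rho^2$, so $\|y-p\|\le\sqrt\Lambda\rho$. Hence $p=\gamma(t_0)\in S$, and by (\ref{frontier}) the closed ball $V$ of radius $K_1\rho$ about $t_0$ lies in $U$. With $J=d\gamma(t_0)$, define for $u\in X$
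$$
l(u)=J^{\top}\big(u^*-p^*+\nabla^2f(p)(u-p)\big),\qquad q(u)=\langle u-p,u^*-p^*\rangle,\qquad\Theta(u)=(l(u),q(u)).
$$
Optimality of $p$ gives $l(y)=0$. The map $l$ is $4L$-Lipschitz, $l(p)=0$, and $\mu\|u-p\|^2\le q(u)\le L\|u-p\|^2$. By (\ref{pos}) and (\ref{flat}),
\begin{equation}\label{monotone}
\langle l(\gamma(t))-l(\gamma(t')),t-t'\rangle\ge\mu\|t-t'\|^2\qquad\text{for }t,t'\in V.
\end{equation}
If $\|\alpha\|\le\mu K_1\rho$, it follows that $\langle l(\gamma(t))-\alpha,t-t_0\rangle\ge0$ on $\partial V$. By Brouwer's theorem there is a point $\chi(\alpha)\in\gamma(V)$ with $l(\chi(\alpha))=\alpha$. By (\ref{monotone}) it is unique and depends continuously on $\alpha$, and $\chi(0)=p$.

2) Equip $\R^j\times\R$ with the norm $|(\alpha,\beta)|=\max\{\|\alpha\|/(\mu\rho),\,|\beta|/(\mu\rho^2)\}$, and put
$$
W(y)=\{u\in X:|\Theta(u)-\Theta(y)|\le\kappa\}.
$$
For $u\in W(y)$ we have $\frac12\mu\rho^2\le q(u)\le2L\rho^2$, hence
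\begin{equation}\label{annulus}
\rho/\sqrt{2\Lambda}\le\|u-p\|\le\sqrt{2\Lambda}\,\rho.
\end{equation}
Suppose some $u'=\gamma(t')\in S$ had $\|u'-u\|\le\kappa\rho$. Then $t'\in V$, and (\ref{monotone}) would give
$$
\|u'-p\|\le2\|t'-t_0\|\le\tfrac2\mu\|l(u')\|\le\tfrac2\mu(\kappa\mu\rho+4L\kappa\rho)\le10\Lambda\kappa\rho.
$$
Thus $\|u-p\|\le11\Lambda\kappa\rho$, contrary to (\ref{annulus}). This proves (i).

3) Let $y'\in X\setminus W(y)$ and $s=\|y'-y\|$. On the ball of radius $\rho$ about $y$, the map $\Theta$ is Lipschitz with constant $C/\rho$ for the norm $|\cdot|$. Therefore $s\ge c\rho$, with $c$ depending only on $\Lambda$. Let
$$
(\alpha,\beta)=\pm\frac{\Theta(y')-\Theta(y)}{|\Theta(y')-\Theta(y)|},
$$
with the sign chosen so that $\beta\le0$. Consider the continuous function
$$
g(\sigma)=q(y)+\sigma\beta-q(\chi(\sigma\alpha)),\qquad0\le\sigma\le K_1.
$$
We have $g(0)>0$. If $\beta=-\mu\rho^2$, then $g(K_1)\le(L-K_1\mu)\rho^2<0$. Otherwise $\|\alpha\|=\mu\rho$, so that $\|\chi(K_1\alpha)-p\|\ge K_1\mu\rho/(4L)>\sqrt\Lambda\rho$, and again $g(K_1)<0$. Let $\sigma$ be a zero of $g$ and put $z=\chi(\sigma\alpha)\in S$. Then $\|z-p\|\le2K_1\rho$, hence $\|z-y\|\le K\rho$, and
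\begin{equation}\label{extra}
\Theta(z)-\Theta(y)=\tau\big(\Theta(y')-\Theta(y)\big)\qquad\text{for some }|\tau|\le K_1/\kappa.
\end{equation}
Since $s\ge c\rho$, the points $y,z,y'$ lie within $K_2s$ of $p$, where $K_2$ depends only on $\Lambda$.

4) It remains to construct $\fh$, independently of the points above. Let $E$ be the set of all $(y,z,y',p)\in X^3\times S$ such that $s=\|y'-y\|>0$ and $y,z,y'$ lie within $K_2s$ of $p$. Choose a frame on $E$ for which $(\dot y,\dot y')\in\fg(y,y')$ and $y,z,y'$ are tied to $(p,s)$. Let $\fh$ be the frame given by Lemma \ref{lift} for the projection to $(y,z)$.

For the configuration in 3), lift any $(\dot y,\dot z)\in\fh(y,z)$ to $E$. As $p$ moves in $S$, we have $\dot p=Jv$ for some $v\in\R^j$. The potential (\ref{Q}) is therefore $Q(u)=\langle v,l(u)\rangle+\lambda q(u)$, a linear function of $\Theta(u)$. By (\ref{extra}), $Q(z)-Q(y)=\tau(Q(y')-Q(y))$. Two applications of Lemma \ref{pot} give
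$$
|T(y,z)|\le|\tau|\,|T(y,y')|+Cs^2\le Ce_\fg(y,y').
$$
Together with $\|y-z\|\le2K_2s$, this proves (ii).
\end{proof}

\subsection{Proof of the chain inequality}
Fix $\fg$. For a chain $\mathbf x=(x_0,\dots,x_N)$ in $X$, let $\Delta$ be its diameter, and put
$$
\omega=\sum_{k=0}^{N-1}e_\fg(x_k,x_{k+1}),\qquad\dist(\mathbf x,Y)=\min_k\dist(x_k,Y).
$$
We call a class of chains {\it controlled} if there are a frame $\fh$ and a constant $C$ such that $e_\fh(x_0,x_N)\le C\omega$ for all its members. The union of two controlled classes is controlled. By (\ref{tri}), a class remains controlled if we allow one arbitrary step to be appended to its members. For definable $Y\subset X$ and $\kappa>0$, let $\mathcal C(Y,\kappa)$ be the class of chains with $\Delta\le\kappa\dist(\mathbf x,Y)$. We call $Y$ {\it good} if $\mathcal C(Y,\kappa)$ is controlled for some $\kappa$.

The set $X$ is good, since $\mathcal C(X,\kappa)$ consists of constant chains. The theorem follows once we know that $\emptyset$ is good, since $\mathcal C(\emptyset,\kappa)$ contains all chains.

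\medskip
1) {\it If $Y$ is good, then $\mathcal C(Y,\kappa')$ is controlled for every $\kappa'$.} Let $\mathcal C(Y,\kappa)$ be controlled, let $\kappa'>\kappa$, and let $\mathbf x\in\mathcal C(Y,\kappa')$ with $\Delta>0$. Put $r=\kappa\Delta/(2\kappa')$ and $k_0=0$. While $k_i<N$, let $k_{i+1}$ be the first $k>k_i$ with $\|x_k-x_{k_i}\|>r$, or $N$ if there is none. Write $y_i=x_{k_i}$, and let $\omega_i$ be the cost of the block from $y_i$ to $y_{i+1}$.

Without its last point this block has diameter at most $2r$, so it belongs to $\mathcal C(Y,\kappa)$. Hence $e_{\fg_1}(y_i,y_{i+1})\le C\omega_i$ for a frame $\fg_1$ independent of the chain. Since $2r<\Delta$, we have $\|y_1-y_0\|>r$. All further steps of the chain $(y_i)$ are also longer than $r$, except possibly the last, and none is longer than $\Delta$. Consequently
$$
\Delta\sum_i\|y_{i+1}-y_i\|\le C\sum_i\|y_{i+1}-y_i\|^2\le C\omega.
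$$
Now apply (\ref{long}) to the chain $(y_i)$ and the frame $\fg_1$.

\medskip
2) {\it If $S$ is a $j$-sheet and $Y\cup S$ is good, then $Y\cup Z$ is good for some definable $Z$ with $\dim Z<j$.} Let $K$ be the constant of Lemma \ref{reach}. We make the following choices, in this order.
\begin{itemize}
\item[--] By 1), a frame $\fg_1$ controls the chains in $\mathcal C(Y\cup S,2K^2)$, with or without an appended step.
\item[--] $\fg_2$ refines both $\fg_1$ and the frame which Lemma \ref{reach} associates with $S$ and $\fg_1$.
\item[--] $\fg_3$ refines both $\fg_2$ and the frame which Lemma \ref{concat} associates with $\fg_2$.
\item[--] $Z\supset\fr S$ is the set which Lemma \ref{along} associates with $S$ and $\fg_3$.
\end{itemize}
We show that $\mathcal C(Y\cup Z,1/(2K+1))$ is controlled. Let $\mathbf x$ belong to this class. If $\dist(\mathbf x,S)\ge\Delta$, then $\mathbf x\in\mathcal C(Y\cup S,2K^2)$ and there is nothing to prove. So assume $\dist(\mathbf x,S)<\Delta$. Every point of the chain is then within $2\Delta$ of $S$, and at distance at least $(2K+1)\Delta$ from $\fr S$. Thus Lemma \ref{reach} applies to it.

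Put $k_0=0$, and let $k_{i+1}$ be the first $k>k_i$ with $x_k\notin W(x_{k_i})$, as long as such an index exists. Let $k_n$ be the last index obtained. Write $y_i=x_{k_i}$ for $i\le n$ and $y_{n+1}=x_N$, and let $\omega_i$ be the cost of the block from $y_i$ to $y_{i+1}$. By Lemma \ref{reach}(i), a part of $\mathbf x$ contained in $W(y_i)$ has diameter at most $2K^2$ times its distance from $S$. Its diameter is also at most its distance from $Y$, so it belongs to $\mathcal C(Y\cup S,2K^2)$. Therefore
\begin{equation}\label{yy}
e_{\fg_1}(y_i,y_{i+1})\le C\omega_i,\qquad0\le i\le n.
\end{equation}
If $n=0$ we are done. Otherwise, for $0\le i<n$, Lemma \ref{reach}(ii) provides $z_i\in S$ with
\begin{equation}\label{yz}
\|z_i-y_i\|\le2K\Delta,\qquad e_{\fg_2}(y_i,z_i)\le C\omega_i.
\end{equation}
For $i+1<n$, inequality (\ref{tri}) applied to $z_i,y_i,y_{i+1},z_{i+1}$ gives $e_{\fg_3}(z_i,z_{i+1})\le C(\omega_i+\omega_{i+1})$. Since $\dist(z_i,Z)\ge\Delta$, Lemma \ref{along} then gives
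$$
\Delta\|z_{i+1}-z_i\|\le C(\omega_i+\omega_{i+1}).
$$
The chain $z_0,\dots,z_{n-1}$ has diameter at most $(4K+1)\Delta$. By (\ref{long}), $e_{\fg_4}(z_0,z_{n-1})\le C\omega$ for a frame $\fg_4$ which is independent of $\mathbf x$ and may be taken to refine $\fg_3$. By this estimate, (\ref{yy}) and (\ref{yz}), each of the five steps of
$$
x_0=y_0,\quad z_0,\quad z_{n-1},\quad y_{n-1},\quad y_n,\quad x_N
$$
has $\fg_4$-cost at most $C\omega$. A last application of (\ref{tri}) proves the claim.

\medskip
3) Let $Y$ be good with $\dim Y\le j$. Decompose it by Lemma \ref{sheets}, and use 2) to replace its sheets, one after the other, by sets of dimension $<j$. The result is a good set of dimension $<j$. Starting from $X$ and descending through $j=d,\dots,0$, we find that $\emptyset$ is good. This proves Theorem \ref{chain}. \hfill$\square$

\section{Convergence}\label{s_conv}

To apply the chain inequality we need a lower bound for the decrease of $D$, and an upper bound for the cost of a projection. The first is a Bregman version of the distance decrease argument in \cite{DIL}, with a proximal step in place of Ekeland's principle.

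\begin{lemma}\label{decrease}
Let $b\in B$, $a^+\in\PR_A(b)$ and $b^+\in\PL_B(a^+)$, with $D(b^+,a^+)>0$ and $D(b,a^+)<\eta$. Then
$$
D(b,a^+)-D(b^+,a^+)\ge(2+L)^{-2}\,\phi'\big(D(b^+,a^+)\big)^{-2}.
$$
\end{lemma}

\begin{proof}
Let $\hat b$ minimize $D(\cdot,a^+)+\|\cdot-\,b\|^2$ over $B$. Then
\begin{equation}\label{prox}
D(b^+,a^+)\le D(\hat b,a^+)\le D(b,a^+)-\|\hat b-b\|^2.
\end{equation}
Optimality gives $2(b-\hat b)\in\nabla_1D(\hat b,a^+)+N_B(\hat b)$ and $\nabla^2f(a^+)(b-a^+)\in N_A(a^+)$. Since $\nabla_2D(\hat b,a^+)=\nabla^2f(a^+)(a^+-\hat b)$, we obtain
$$
\big(2(b-\hat b),\ \nabla^2f(a^+)(b-\hat b)\big)\in\partial F(\hat b,a^+).
$$
By (\ref{KL}) and concavity of $\phi$,
$$
(2+L)\|b-\hat b\|\ge1/\phi'(D(\hat b,a^+))\ge1/\phi'(D(b^+,a^+)).
$$
Insert this in (\ref{prox}).
\end{proof}

For $R>0$ let $P_R$ be the set of $(b,a)\in B\times A$ with $0<D(b,a)<\eta$ and $\phi(D(b,a))\le R$.

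\begin{lemma}\label{cost}
There are frames $\fg_R$ on $X^2$, depending definably on $R$, and a constant $C$ independent of $R$, such that
$$
e_{\fg_R}(b,a)\le\frac{CR}{\phi'(D(b,a))}
$$
whenever $(b,a)\in P_R$ and either $b\in\PL_B(a)$ or $a\in\PR_A(b)$.
\end{lemma}

\begin{proof}
Write $D=D(b,a)$ and $s=\|a-b\|$. On $P_R$ the quantities $\phi(D)/R$, $(a-b)/s$ and $(a^*-b^*)/s$ are bounded uniformly in $R$. Choose $\fg_R$ so that $P_R$ is a union of pieces, on which these three quantities have velocities of norm at most $1$. For admissible $(\dot b,\dot a)$ we then have $|\dot D|\le R/\phi'(D)$, and $a$ is tied to $(b,s)$. Put $\alpha=\langle\dot b,a^*-b^*\rangle$ and $\beta=\langle\dot a^*,a-b\rangle$. Direct computation gives $\dot D=\beta-\alpha$ and
$$
T(b,a)=\alpha+\beta+\tfrac12\Big(\langle\dot a-\dot b,a^*-b^*\rangle-\langle\dot a^*-\dot b^*,a-b\rangle\Big).
$$
By (\ref{tied}), the expression in parentheses has modulus at most $(1+L)s^2$, because the two terms containing $\lambda$ cancel.

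The vector $(\dot b,\dot a)$ is the velocity of a two-sided $C^1$ curve in $B\times A$. Hence $\alpha=0$ if $b\in\PL_B(a)$, and $\beta=0$ if $a\in\PR_A(b)$. In both cases $|\alpha+\beta|=|\dot D|$, so $e_{\fg_R}(b,a)\le R/\phi'(D)+Cs^2$. Finally, by (\ref{bounds}) and concavity, $\frac\mu2s^2\le D\le\phi(D)/\phi'(D)\le R/\phi'(D)$.
\end{proof}

\begin{theorem}\label{main}{\bf (Global convergence)}.
Let $A,B\subset G$ be compact, let $A,B,f$ be definable in an o-minimal structure, and let $\eta,\phi$ be as in {\rm(\ref{KL}), (\ref{normal})}. There is a constant $C$ such that every alternating sequence with $D(b_0,a_0)<\eta$ converges to a point $\bar x\in A\cap B$, and
$$
\|a_k-\bar x\|+\|b_k-\bar x\|\le C\,\phi\big(D(b_k,a_k)\big)\qquad\text{for all }k.
$$
In particular, every alternating sequence with gap $r^*=0$ converges.
\end{theorem}

\begin{proof}
1) Write $\delta_k=D(b_k,a_k)$. If some $\delta_k$ vanishes, the sequence is constant from $a_k$ on, so we may assume $\delta_0>0$. Put $g_k=1/\phi'(\delta_k)$, with $g_k=0$ if $\delta_k=0$, and put $c=(2+L)^{-2}$. By (\ref{mono}) and Lemma \ref{decrease},
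\begin{equation}\label{rec}
\delta_k-\delta_{k+1}\ge c\,g_{k+1}^2.
\end{equation}
We now use the customary summation argument \cite{AB}. Concavity of $\phi$ gives $g_k(\phi(\delta_k)-\phi(\delta_{k+1}))\ge cg_{k+1}^2$, hence
$$
g_{k+1}\le\tfrac12g_k+\tfrac1{2c}\big(\phi(\delta_k)-\phi(\delta_{k+1})\big).
$$
By (\ref{normal}), $g_0\le2\sqrt{\delta_0}\le2\phi(\delta_0)$. Summing, we find
\begin{equation}\label{sumg}
\sum_{k=0}^\infty g_k\le2g_0+\phi(\delta_0)/c\le C\phi(\delta_0).
\end{equation}
In particular $g_k\to0$, and therefore $\delta_k\to0$.

2) Put $R=\phi(\delta_0)$, and let $x_0,x_1,x_2,\dots$ be the sequence $a_0,b_0,a_1,\dots$. By (\ref{mono}), Lemma \ref{cost} and monotonicity of $\phi'$, each of the steps from $a_k$ to $b_k$ and from $b_k$ to $a_{k+1}$ has $\fg_R$-cost at most $CRg_k$. Apply Theorem \ref{chain} to the family $\fg_R$. Its constant is independent of the parameter $R$, as explained in Section \ref{s_def}. With (\ref{sumg}) we obtain
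$$
\|x_N-x_0\|^2\le CR\sum_{k=0}^\infty g_k\le C\phi(\delta_0)^2\qquad\text{for all }N.
$$

3) The same argument applies to the sequence started at $a_k$, with the same constant. So all later iterates lie within $C\phi(\delta_k)$ of $a_k$. As $\delta_k\to0$, the sequence $x_N$ is Cauchy. Its limit belongs to both closed sets and satisfies the stated estimate.
\end{proof}

\begin{remark}
Of the right projections, the proof uses only (\ref{mono}) and first-order optimality. Theorem \ref{main} therefore remains true if $a_{k+1}$ is merely a local minimizer of $D(b_k,\cdot)$ on $A$ with $D(b_k,a_{k+1})\le D(b_k,a_k)$. These are the local projections of \cite[Cor.~7.5]{noll25}.
\end{remark}

The next result needs compactness and definability only near one point.

\begin{theorem}\label{attract}{\bf (Convergence by attraction)}.
Let $A,B\subset G$ and $\hat x\in A\cap B$. Suppose there is a closed ball $X\subset G$ centered at $\hat x$ such that $A\cap X$ and $B\cap X$ are closed and definable, and $f$ is definable near $X$. Then $\hat x$ has a neighborhood $V$ such that every alternating sequence which enters $V$ converges to a point $\bar x\in A\cap B$. Estimate {\rm(\ref{estimate})} holds for large $k$, with $\phi$ belonging to $A\cap X$ and $B\cap X$.
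\end{theorem}

\begin{proof}
Let $2r$ be the radius of $X$, and let $\eta,\phi,C$ be the data of Theorem \ref{main} for $A\cap X$, $B\cap X$. Both $D(\cdot,x)$ and $D(x,\cdot)$ increase along rays issuing from $x$. So (\ref{bounds}) gives
\begin{equation}\label{stay}
\|x-\hat x\|\le r\ \text{ and }\ \min\{D(x,y),D(y,x)\}<\mu r^2/2\quad\Longrightarrow\quad y\in X.
\end{equation}
If $b_k$ is close to $\hat x$, then so is $a_{k+1}$, by (\ref{stay}), (\ref{bounds}) and $D(b_k,a_{k+1})\le D(b_k,\hat x)$. After relabeling, we may thus assume that $a_0$ is as close to $\hat x$ as we wish. Since $\delta_0=D(b_0,a_0)\le D(\hat x,a_0)$, we can choose $V$ so that
$$
\delta_0<\min\{\eta,\mu r^2/2\},\qquad\|a_0-\hat x\|+2C\phi(\delta_0)\le r.
$$
Suppose the iterates up to a certain one lie within $r$ of $\hat x$. By (\ref{mono}) and (\ref{stay}), the next iterate lies in $X$. Up to and including it, the sequence is therefore the beginning of an alternating sequence for $A\cap X$, $B\cap X$. By Theorem \ref{main} the new iterate is within $2C\phi(\delta_0)$ of $a_0$, hence within $r$ of $\hat x$. By induction the whole sequence alternates between $A\cap X$ and $B\cap X$, and Theorem \ref{main} applies.
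\end{proof}

The chain inequality also covers more than two sets, visited in any order. For lines, compare \cite{KKM}.

\begin{corollary}
Let $A_1,\dots,A_m\subset\R^d$ be compact and definable, and let $0<p<2$. There is $C$ with the following property. If $x_0\in\bigcup_iA_i$, and each $x_{k+1}$ is a euclidean projection of $x_k$ on one of the $A_i$, then
$$
\|x_N-x_0\|^p\le C\sum_{k=0}^{N-1}\|x_{k+1}-x_k\|^p.
$$
In particular, the sequence converges if its steps are $p$-summable.
\end{corollary}

\begin{proof}
Take $f=\frac12\|\cdot\|^2$, let $X$ be the convex hull of the $A_i$, and write $s=\|x-y\|$. Choose frames $\fg_R$, compatible with the sets $X\times A_i$, for which $(s/R)^{2-p}$ has velocity at most $1$ where $0<s\le R$. If $y$ is a projection of $x$ on $A_i$, then $\langle\dot y,y-x\rangle=0$, so $T(x,y)=-s\dot s$. For $s\le R$ this gives $e_{\fg_R}(x,y)\le CR^{2-p}s^p$. Apply Theorem \ref{chain} with $R^p=\sum_{k<N}\|x_{k+1}-x_k\|^p$.
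\end{proof}

\section{Speed of convergence}\label{s_speed}

When $\phi$ is a power, we obtain the rates which \cite[Cor.~9.1]{noll25} derives from the three-point inequality.

\begin{corollary}\label{speed}
In Theorem {\rm\ref{main}} or {\rm\ref{attract}}, suppose $\phi(s)=Cs^{1-\theta}$ with $\theta\in[\frac12,1)$. If $\theta=\frac12$, convergence is R-linear. If $\theta>\frac12$, then
$$
\|a_k-\bar x\|+\|b_k-\bar x\|=O(k^{-\rho}),\qquad\rho=\frac{1-\theta}{2\theta-1}.
$$
\end{corollary}

\begin{proof}
We may assume that all $\delta_k$ are positive. By (\ref{rec}), $\delta_k-\delta_{k+1}\ge c\,\delta_{k+1}^{2\theta}$. For $\theta=\frac12$ this gives $\delta_{k+1}\le\delta_k/(1+c)$. For $\theta>\frac12$, the quantity $\delta_k^{1-2\theta}$ increases at each step by at least $(2\theta-1)c\,4^{-\theta}$ if $\delta_{k+1}\ge\delta_k/2$, and by at least $(2^{2\theta-1}-1)\delta_0^{1-2\theta}$ otherwise. Hence $\delta_k=O(k^{-1/(2\theta-1)})$. In both cases the claim follows from (\ref{estimate}).
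\end{proof}

Example \ref{ex1} attains these rates for $\theta=1-\frac1{2n}$, $n\ge2$.

\section{EM algorithm}\label{s_em}

Consider a minimal, steep exponential family $p_\vartheta(x)=\exp(\langle\vartheta,t(x)\rangle-f(\vartheta))$. Its log-normalizer $f$ is of Legendre type, and real analytic with positive definite Hessian on $G$ \cite{brown}. The Kullback-Leibler divergence satisfies $K(p_{\vartheta'}\|p_\vartheta)=D(\vartheta,\vartheta')$. Hence the {\it em}-algorithm is (\ref{alt}), with $A$ the parameter set of the data and $B$ that of the model \cite[Sect.~11.3]{noll25}.

In \cite[Thm.~11.5]{noll25} the data set is affine in expectation coordinates, which supplies a three-point inequality. If the algorithm approaches an exact fit, both sets may be curved and singular.

\begin{corollary}
Let the data set $A$ and the model set $B$ be relatively closed subanalytic subsets of $G$. If a sequence generated by the {\it em}-algorithm has an accumulation point $\bar\vartheta\in A\cap B$, then both the data parameters and the model parameters converge to $\bar\vartheta$, at speed $O(k^{-\rho})$ for some $\rho>0$.
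\end{corollary}

\begin{proof}
On a small closed ball about $\bar\vartheta$, the sets $A,B$ and the analytic function $f$ are globally subanalytic. So $\phi$ can be taken to be a power, and Theorem \ref{attract} and Corollary \ref{speed} apply.
\end{proof}

\section{Examples}\label{s_ex}

Both examples use $f=\frac12\|\cdot\|^2$ and compact semi-algebraic sets. The parameters $s,t$ range over $[0,\bar t\,]$ with $\bar t>0$ sufficiently small, and $r=\max\{s,t\}$.

\begin{example}\label{ex1}
We exhibit a convergent sequence of infinite length, which violates the three-point inequality and attains our estimates. Fix an integer $n\ge2$. In $\R\times\mathbb C$ consider the four arcs
$$
\gamma_j(t)=\big(t,\ i^jt^n(1+it)\big),\qquad j\in\mathbb Z/4\mathbb Z.
$$
Let $A$ be the union of $\gamma_0,\gamma_2$ and $B$ the union of $\gamma_1,\gamma_3$. Then
$$
c_\pm(t,s):=\|\gamma_{j\pm1}(s)-\gamma_j(t)\|^2=(t-s)^2+t^{2n}(1+t^2)+s^{2n}(1+s^2)\pm2s^nt^n(s-t).
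$$
For $t>0$ both functions are strictly convex in $s$. The derivative $\partial_sc_\pm=2(s-t)+2ns^{2n-1}+O(r^{2n})$ is negative at $s=0$ and positive at $s=t$. So both minima lie in $(0,t)$, where $c_+<c_-$. The projection of $\gamma_j(t)$ on the other set is therefore unique, and it equals $\gamma_{j+1}(s)$ with
$$
s=t-nt^{2n-1}+O(t^{2n}).
$$
Thus the sequence runs through the four arcs cyclically. The parameter $t_k$ of $a_k$ satisfies $t_k\asymp k^{-1/(2n-2)}$.

The points $b_k$ and $b_{k+1}$ lie on opposite arcs, so $\|b_{k+1}-b_k\|\sim2t_k^n\asymp k^{-n/(2n-2)}$. Hence $\sum\|b_{k+1}-b_k\|=\infty$. Moreover, $D(b_k,a_{k+1})\sim D(b_{k+1},a_{k+1})\sim t_k^{2n}$ and $D(b_k,b_{k+1})\sim2t_k^{2n}$. So (\ref{three}) fails for every $\ell>0$ and all large $k$. The same holds with the roles of $A$ and $B$ exchanged.

Finally, $(t\partial_t+s\partial_s)c_\pm\ge c_\pm\ge\frac12r^{2n}$. Testing subgradients of $F$ against the curve obtained by shrinking $(t,s)$ radially gives $\dist(0,\partial F)\ge cF/r\ge cF^{1-1/(2n)}$ where $F>0$. So we may take $\theta=1-\frac1{2n}$, for which $\rho=1/(2n-2)$. Since $\|a_k\|\asymp t_k\asymp\phi(D(b_k,a_k))$, both (\ref{estimate}) and Corollary \ref{speed} are sharp.
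\end{example}

\begin{example}\label{ex2}
We show that Theorem \ref{main} does not extend to positive gaps. In $\mathbb C^2\times\R^2$ let $A$ and $B$ consist of the points
$$
a(u,t)=(ut^5,\ u,\ t,\ 0),\qquad b(v,s)=(v,\ ivs^5,\ s,\ s^2),\qquad|u|=|v|=1.
$$
Then
$$
\|a-b\|^2=2+(t-s)^2+s^4+t^{10}+s^{10}-2\,{\rm Re}\big(u\bar v(t^5-is^5)\big).
$$
For $(t,s)\ne(0,0)$ this is minimal in either phase exactly when
$$
\arg u-\arg v=h(t,s):=\arg(t^5+is^5)\pmod{2\pi}.
$$
The minimum equals $2+(t-s)^2+s^4+w(t,s)$, where $w=t^{10}+s^{10}-2\sqrt{t^{10}+s^{10}}$. The function $w$ is $C^2$, with $w=O(r^5)$, $\nabla w=O(r^4)$ and $\nabla^2w=O(r^3)$. So the minimum is strictly convex in each of $s$ and $t$, and $\dist(A,B)=\sqrt2$.

Start at $a(u_0,t_0)$ with $0<t_0\le\bar t/2$. All projections are unique, and the first-order conditions give
$$
s_k=t_k-2t_k^3+O(t_k^4),\qquad t_{k+1}=s_k+O(t_k^4).
$$
Hence $t_k^2\sim1/(4k)$, and the gap is $r^*=\sqrt2$. Near $s=t$ we have $h(t,s)=\frac\pi4+\frac52\log(s/t)+O(\log^2(s/t))$. Therefore
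$$
\arg u_{k+1}-\arg u_k=h(t_{k+1},s_k)-h(t_k,s_k)=5t_k^2+O(t_k^3)\sim\frac5{4k},
$$
and $\arg v_k=\arg u_k-\frac\pi4+O(1/k)$. It follows that $\|a_{k+1}-a_k\|+\|b_{k+1}-b_k\|=O(1/k)$, while the phases turn indefinitely. The $a_k$ accumulate at every point of the circle $\{(0,u,0,0):|u|=1\}$, and the $b_k$ at every point of the circle $\{(v,0,0,0):|v|=1\}$.

The angle condition holds here by \cite[Prop.~5.3]{noll25}. So for $r^*>0$ the three-point inequality cannot be omitted from \cite[Thm.~7.1]{noll25}, even for semi-algebraic sets and square-summable increments.
\end{example}

\end{document}
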